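\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prb}{Problem}
\newtheorem*{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pessimal covering shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two covering problems in the plane in which the disk is the natural candidate for the worst shape. The first, which goes back to Lenz, asks for the least number $d_5$ such that every set of diameter $1$ can be divided into five parts of diameter at most $d_5$. We solve it: $d_5=\sin(\pi/5)$, and the disk is the only extremal domain of constant width. The second asks which convex domain covers the plane least economically. Here our answer is local: the ellipse is a strict local maximum of the double-lattice covering density, with no assumption of symmetry or smoothness. Both proofs average over the rotations of a configuration that is optimal for the disk.
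\end{abstract}

\maketitle

\section{Introduction}

By a \emph{domain} we mean a compact convex subset of the plane with nonempty interior. We identify the plane with $\mathbb C$, write $x\cdot y$ for the scalar product, and write $A(K)$ for the area of a domain $K$. Its support function is $h(v)=\max_{x\in K}x\cdot v$, and $h(t)$ abbreviates $h(e^{it})$. For a $2\pi$-periodic function $g$, we denote the mean by $\av g$ and the Fourier coefficients by $\hat g(n)$, and we put $\|g\|^2=\av{g^2}$.

Let $d_k$ be the least number such that every plane set of diameter $1$ can be divided into $k$ parts of diameter at most $d_k$. The planar case of Borsuk's theorem says that $d_3<1$. Lenz \cite{Lenz} began the systematic study of the following question in 1956.

\begin{prb}\label{p1}
What is the value of $d_k$, and which sets are the hardest to divide?
\end{prb}

Besides $d_1=d_2=1$, the known values are $d_3=\sqrt3/2$, $d_4=1/\sqrt2$, and $d_7=1/2$ \cite{Gale,Lenz}, all from the 1950s. The other values have been estimated by Dembi\'nski and Lassak \cite{DL}, by Filimonov \cite{Fil}, and by Tolmachev, Protasov, and Voronov \cite{TPV}, among others. For the first open case the best bounds, as tabulated in \cite{TPV}, are
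$$0.5877\ldots=\sin(\pi/5)\le d_5\le0.5953.$$
The lower bound comes from the disk. Upper bounds have come from dissecting universal covers, or finite systems of them. It cannot be taken for granted that the round shape is the worst one: Voronov \cite{Vor} has recently disproved Gale's conjecture that the ball is the hardest three-dimensional set to divide into four parts.

In our second problem the shape does the covering. Let $\vartheta(K)$ be the least density of a covering of the plane by congruent copies of $K$. Let $\vartheta_{L^*}(K)\ge\vartheta(K)$ be the least density of a covering by a \emph{double lattice}, that is, by the translates of $K$ along a lattice and the translates of $-K$ along a coset of that lattice. The function $\vartheta_{L^*}$ is affinely invariant. For the disk, both densities equal $2\pi/\sqrt{27}=1.2091\ldots$ by Kershner's theorem \cite{Ker}.

\begin{prb}\label{p2}
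Does every domain satisfy $\vartheta(K)\le2\pi/\sqrt{27}$, or even $\vartheta_{L^*}(K)\le2\pi/\sqrt{27}$?
\end{prb}

The answer is conjectured to be yes \cite{Ism,Kup13}. For centrally symmetric domains this follows from theorems of Sas \cite{Sas} and Dowker \cite{Dow}. For general domains, W.~Kuperberg \cite{Kup89} proved the bound $1.2376\ldots$, and Ismailescu \cite{Ism} lowered it to $1.2281772\ldots$. In three dimensions, Kallus \cite{KalCov} showed that the ball is a local maximum of the lattice covering density among centrally symmetric bodies.

Our method comes from Kallus's treatment of the ball as a packing shape \cite[Section 3]{Kal}. He adapts an optimal configuration of balls to each rotated copy of a body, expresses its first-order performance through a convolution of the support function, and shows that the relevant multipliers do not vanish. Some rotation then does better than the average. Averages over inscribed figures also appear in the work of Sas \cite{Sas} and L\"uk\H o \cite{Luk}. In our problems the configurations are a regular pentagon and a regular hexagon, for which most first-order multipliers do vanish. We therefore carry the average to higher order.

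In Section 2 we settle the case $k=5$ of Problem \ref{p1}, by a quadratic estimate that holds for all domains of constant width. In Section 3 we prove the local form of Problem \ref{p2} and deduce the conjectured bound for all nearly centrally symmetric domains. We do not solve Problem \ref{p2} in general.

\section{The disk}

We use the following classical facts \cite{BF}. Every plane set of diameter $2$ lies in a domain of constant width $2$. Such a domain has diameter $2$ and is strictly convex, so its support function $h(t)$ is continuously differentiable. By Jung's theorem, its circumradius is at most $2/\sqrt3$.

\begin{thm}\label{five}
We have $d_5=\sin(\pi/5)$. Moreover, a domain of constant width $1$ that is not a disk can be divided into five parts of diameter less than $\sin(\pi/5)$.
\end{thm}

We double all lengths and put
$$\varphi=\pi/5,\qquad T=\tan\varphi,\qquad d=2\sin\varphi=1.1755\ldots.$$
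The plan is to displace the vertices of a regular pentagon of side $d$ radially, so that they stay out of the interior of the domain, and tangentially, so that the sides stay nearly equal. The tangential displacement is given by the operator
$$H\xi(t)=\tfrac T5\bigl[3\xi(t+2\varphi)+\xi(t+4\varphi)-\xi(t-4\varphi)-3\xi(t-2\varphi)\bigr].$$
Since $8T/5<1.17$, we have $\max|H\xi|\le1.17\max|\xi|$. The operator multiplies $e^{int}$ by $i\tau_n$, where $\tau_n=0$ if $5\mid n$ and $\tau_n=T\cot n\varphi$ otherwise. Explicitly,
$$\tau_n=0,\ 1,\ \sqrt5-2,\ 2-\sqrt5,\ -1\quad\text{for}\quad n\equiv0,1,2,3,4\pmod5.$$

We write $\xi=\xi_0+\xi_1+\xi_2$, where $\xi_k$ collects the frequencies congruent to $\pm k$ modulo $5$. Each $\xi_k$ is a linear combination of five translates of $\xi$. Let
$$N(\xi)=\|\xi_0\|^2+2(\sqrt5-1)^2\|\xi_2\|^2.$$

\begin{lem}\label{pent}
Let $\xi$ be a continuous real $2\pi$-periodic function, and let
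$$p(t)=e^{it}\bigl(1+\xi(t)+iH\xi(t)\bigr).$$
For some $t$, every side of the pentagon with vertices $p(t+2j\varphi)$, $j=0,\ldots,4$, has squared length at most $d^2\bigl(1+2\av\xi+N(\xi)\bigr)$.
\end{lem}

\begin{proof}
Put $y=H\xi$, and let the subscripts $\pm$ denote evaluation at $s\pm\varphi$. Then $p_+-p_-=d\,e^{is}(b(s)+ic(s))$, where
$$b=\frac{\xi_+-\xi_-}{2T}-\frac{y_++y_-}2,\qquad
c=1+\frac{\xi_++\xi_-}2+\frac{y_+-y_-}{2T}.$$
The map $\xi\mapsto c-1$ has multipliers $\cos n\varphi-\tau_n\sin(n\varphi)/T$. These vanish unless $5\mid n$, and so $c(s)=1+\xi_0(s+\varphi)$.

The map $\xi\mapsto b$ has multipliers $i\bigl(\sin(n\varphi)/T-\tau_n\cos n\varphi\bigr)$. These vanish for $n\equiv0,\pm1$ and have modulus $\sqrt5-1$ for $n\equiv\pm2\pmod 5$. Hence $\|b\|=(\sqrt5-1)\|\xi_2\|$. Also, for fixed $t$, the five numbers $b_j=b(t+\varphi+2j\varphi)$ have the form $\operatorname{Re}(we^{4\pi ij/5})$ for some $w\in\mathbb C$. Therefore $\max_jb_j^2\le|w|^2=\frac25\sum_jb_j^2$.

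It follows that every side of the pentagon has squared length at most $d^2$ times
$$(1+\xi_0(t))^2+\tfrac25\sum_jb(t+\varphi+2j\varphi)^2.$$
The mean of this function over $t$ is $1+2\av\xi+N(\xi)$, and at some $t$ the function does not exceed its mean.
\end{proof}

For the rest of this section, $K$ is a domain of constant width $2$ whose circumscribed disk has center $0$ and radius $R\le2/\sqrt3$.

\begin{lem}\label{out}
There is a continuous function $\xi$ with $|\xi|<0.32$ such that no point $p(t)$ lies in the interior of $K$, and
$$2\av\xi+N(\xi)\le0.$$
The last inequality is strict unless $K$ is a disk.
\end{lem}

\begin{proof}
Write $h=1+f$. Constant width means that $f(t+\pi)=-f(t)$, so $f$ has only odd frequencies. The boundary points with outer normals $\pm e^{it}$ are
$$x(t)=e^{it}(1+f+if')\quad\text{and}\quad x(t+\pi)=x(t)-2e^{it}.$$
Both have modulus at most $R$, so $(1+|f|)^2+f'^2\le4/3$. Thus $|f|<0.155$ and $|f'|<0.578$. The function $V=f'-Hf$ therefore satisfies $|V|<0.8$, and $|V|$ is $\pi$-periodic.

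Write $a_+=\max(a,0)$. The map $u\mapsto\frac14(|V|-|Hu|)_+^2$ takes continuous $\pi$-periodic functions to such functions. Its Lipschitz constant in the uniform norm is at most $0.4\times1.17<1$. Let $u$ be its fixed point, and put
$$z=(|V|-|Hu|)_+,\qquad\xi=f-u.$$
Then $0\le u=z^2/4\le z/5\le0.16$, and so $|\xi|<0.32$. We have
$$|p(t)-x(t+\pi)|^2=(2-u)^2+(V+Hu)^2\ge4-4u+z^2=4.$$
Since $K$ has diameter $2$, the point $p(t)$ is not interior to $K$.

Next, $2\av\xi=-\frac12\|z\|^2$. Because $f$ has only odd frequencies and $u$ has only even ones, $N(\xi)=N(f)+N(u)$. The frequencies $\pm1$ contribute nothing to $N(f)$. For odd $n$ with $|n|\ge3$ we have
$$|\hat V(n)|=|n-\tau_n|\,|\hat f(n)|\ge(\sqrt5+1)|\hat f(n)|.$$
Using also $|V|\le z+|Hu|$, we obtain
$$N(f)\le\frac{2(\sqrt5-1)^2}{(\sqrt5+1)^2}\|V\|^2\le\tfrac3{10}\bigl(\|z\|+\|Hu\|\bigr)^2\le\tfrac13\|z\|^2+3\|Hu\|^2.$$
Finally, since $3(\sqrt5-2)^2+2(\sqrt5-1)^2<13/4$,
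\begin{align*}
3\|Hu\|^2+N(u)&=\|u_0\|^2+3\|u_1\|^2+\bigl(3(\sqrt5-2)^2+2(\sqrt5-1)^2\bigr)\|u_2\|^2\\
&\le\tfrac{13}4\|u\|^2\le\tfrac{13}{100}\|z\|^2.
\end{align*}
Adding these estimates gives
$$2\av\xi+N(\xi)\le\bigl(-\tfrac12+\tfrac13+\tfrac{13}{100}\bigr)\|z\|^2\le-\tfrac1{30}\|z\|^2.$$
If $z$ vanishes identically, then so do $u$ and $V$. In that case $f$ has no frequencies other than $\pm1$, and $K$ is a disk.
\end{proof}

\begin{lem}\label{cut}
Let $p_0,\ldots,p_4$ be points outside the interior of $K$. Suppose that the rays from $0$ through them divide the plane, in this cyclic order, into five angles smaller than $\pi$. If $|p_{j+1}-p_j|\le s\le d$ for all $j$ modulo $5$, then the rays cut $K$ into five parts of diameter at most $\max(s,R)$.
\end{lem}

\begin{proof}
Since $h\ge2-R$, the domain $K$ contains the disk of radius $0.845$ about $0$. Let $a_j$ be the boundary point of $K$ on the $j$th ray, and let $q_j$ be the point of the circumscribed disk nearest to $p_j$. Then $a_j$ lies on the segment $0q_j$. Projection to a convex set does not increase distances, so the triangle $0q_jq_{j+1}$ has diameter at most $\max(s,R)$. Hence
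$$|a_{j+1}-a_j|\le\max(s,R)\le d.$$
As $0.845\sqrt2>d$, each of the five angles is acute. In particular, each part has diameter at most $\sqrt2R<2$.

The $j$th part is the convex hull of $0$ and the arc $a_ja_{j+1}$. Its diameter is attained at two extreme points $x$ and $y$. If one of them is $0$, or if they are $a_j$ and $a_{j+1}$, we are done. Otherwise both lie on the arc, and one of them, say $y$, is not an endpoint. Near $y$, the domain $K$ then coincides with the part, and so it lies in the disk of radius $|y-x|$ about $x$. Consequently $(y-x)/|y-x|$ is an outer normal of $K$ at $y$. The chord of $K$ along an outer normal has length $2$, and by strict convexity it meets the boundary only at its ends. Thus $|x-y|=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Take $\xi$ from Lemma \ref{out} and $t$ from Lemma \ref{pent}. The points $p_j=p(t+2j\varphi)$ are outside the interior of $K$. The longest side $s$ of their pentagon satisfies $s\le d$, with strict inequality unless $K$ is a disk.

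Since $1+\xi>0.68$ and $|H\xi|<0.38$, the argument of $p_j$ differs from $t+2j\varphi$ by less than $30^\circ$. The five successive angles between the rays therefore lie between $12^\circ$ and $132^\circ$, and their sum is $360^\circ$. Lemma \ref{cut} applies. As $R\le2/\sqrt3<d$, it gives the upper bound and the strict inequality, after scaling by $1/2$.

For the lower bound, consider a circle of diameter $1$. A subset of diameter less than $\sin(\pi/5)$ lies in an arc of angle less than $2\pi/5$, and five such arcs do not cover the circle.
\end{proof}

\section{The ellipse}

A \emph{p-hexagon} is a convex hexagon, possibly degenerate, with two opposite sides that are parallel and of equal length. Every p-hexagon tiles the plane by a double lattice \cite{Kup89}. So, if $\Phi(K)$ is the largest area of a p-hexagon contained in $K$, then
$$\vartheta(K)\le\vartheta_{L^*}(K)\le A(K)/\Phi(K).$$
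Let $\eps(K)$ be the least $\eps\ge0$ such that $K$ contains an ellipse and is contained in its concentric dilate by the factor $1+\eps$.

\begin{thm}\label{loc}
There are constants $\eps_0,c>0$ such that every domain $K$ with $\eps(K)\le\eps_0$ satisfies
$$\frac{\Phi(K)}{A(K)}\ge\frac{\sqrt{27}}{2\pi}+c\,\eps(K)^4.$$
The exponent $4$ cannot be lowered.
\end{thm}

In particular, the ellipse is a strict local maximum of $\vartheta_{L^*}$ among affine classes of domains, and the disk is a local maximum of $\vartheta$.

Below, $o(1)$ refers to the limit $\eps(K)\to0$. All estimates are uniform in $t$, and $c$ and $C$ denote positive absolute constants. We put $\|g\|_*^2=\|g\|^2+\|g'\|^2$, so that
$$|g|\le C\|g\|_*,\qquad|g(r)-g(s)|\le C\|g\|_*|r-s|^{1/2}.$$

First we normalize $K$. Among its area-preserving linear images, choose one of least perimeter. Its support function has no second harmonic \cite{GM}. After a dilation and a translation we have
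\begin{equation}\label{norm}
h=1+f,\qquad\hat f(n)=0\quad\text{for }|n|\le2.
\end{equation}
This position is close to the disk. Indeed, start from $B\subseteq K\subseteq(1+\eps)B$, where $B$ is the unit disk. The minimizing map takes $B$ to an ellipse of area $\pi$ and perimeter at most $2\pi(1+\eps)$, so it is within $o(1)$ of an isometry. Hence $f=o(1)$, and by convexity $f'=o(1)$ almost everywhere. We also have $\eps(K)\le C\|f\|_*$ and
$$A(K)/\pi=1-\sum_n(n^2-1)|\hat f(n)|^2.$$

Let $D_h(t)$ be the largest value of $x\cdot e^{it}$ such that both points $x\pm\frac{\sqrt3}2ie^{it}$ belong to $K$. Take the two extremal chords and two support points for the directions $\pm e^{it}$. They span a p-hexagon of area $\frac{\sqrt3}2\bigl(D_h(t)+D_h(t+\pi)+h(t)+h(t+\pi)\bigr)$. Therefore, for every $t$, the number
$$\Delta=2\Phi(K)/\sqrt{27}-A(K)/\pi$$
is at least
$$\eta_h(t)=\tfrac13\bigl(D_h(t)+D_h(t+\pi)+h(t)+h(t+\pi)\bigr)-A(K)/\pi.$$
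To prove the inequality in Theorem \ref{loc}, it suffices to show that $\Delta\ge c\|f\|_*^4$.

We need a formula for $D_h$. Put $t_1=t+\pi/3$ and $t_2=t-\pi/3$. For $\nu=(\nu_1,\nu_2)\in\mathbb R^2$, let
$$\mu_1=\frac{\nu_1-2\nu_2}{\sqrt3},\qquad\mu_2=\frac{2\nu_1-\nu_2}{\sqrt3},\qquad v_k=e^{it_k}(1+\mu_k+i\nu_k).$$
As $\nu$ varies, $(v_1,v_2)$ runs over all pairs with $v_1+v_2=e^{it}$. Moreover, $\frac{\sqrt3}2ie^{it}\cdot(v_1-v_2)=\frac32+\mu_1+\mu_2$. Taking the scalar products of $v_1$ and $v_2$ with the respective ends of the extremal chord gives
\begin{equation}\label{dual}
D_h(t)=\min_\nu F_h(t,\nu),\qquad F_h=h(v_1)+h(v_2)-\mu_1-\mu_2-\tfrac32.
\end{equation}
The minimum is attained when $v_1$ and $v_2$ are outer normals at those ends. We choose such normals measurably in $t$. The corresponding $\nu$ is $o(1)$.

Suppose now that $h_0=1+f_0$, where $f_0$ is a small trigonometric polynomial of degree at most $6$ and mean zero. Then $F_{h_0}$ is convex in $\nu$, and its Hessian near $\nu=0$ is close to the identity. Its minimizer $\nu^0(t)$ is analytic in $t$ and in the coefficients of $f_0$. These constructions commute with rotations. Hence, in their Taylor series in $f_0$, the term of degree $j$ contains only frequencies that are sums of $j$ frequencies of $f_0$. Minimizing the quadratic part of $F_{h_0}$ gives
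\begin{equation}\label{taylor}
D_{h_0}(t)=\tfrac12+f_0(t_1)+f_0(t_2)-\tfrac12\sum_{k=1}^2\bigl(L_kf_0(t_k)\bigr)^2+O(\|f_0\|^3),
\end{equation}
where
\begin{align*}
L_1g(s)&=g'(s)+\bigl(g(s)+2g(s-2\pi/3)\bigr)/\sqrt3,\\
L_2g(s)&=g'(s)-\bigl(g(s)+2g(s+2\pi/3)\bigr)/\sqrt3.
\end{align*}
The multipliers of both operators have squared modulus
$$m_n=n^2+3,\ (n-1)^2,\ (n+1)^2\quad\text{for}\quad n\equiv0,1,2\pmod3.$$
Thus $\av{\eta_{h_0}}=\sum_nq_n|\hat f_0(n)|^2+O(\|f_0\|^3)$, where
$$q_n=n^2-1-\tfrac23m_n=\tfrac13(\tilde n^2-9)$$
and $\tilde n$ is the multiple of $3$ among $n-2$, $n$, $n+2$. In particular,
\begin{equation}\label{qn}
q_{\pm3}=q_{\pm5}=0,\qquad q_n\ge n^2/8\quad\text{for all other }|n|\ge3.
\end{equation}

The support function of $K$ need not have a bounded second derivative, so we cannot apply \eqref{taylor} to it directly. The next lemma serves as a substitute. It is a one-dimensional relative of the bounds on negative Sobolev norms by transport distances, as in \cite{Loe}.

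\begin{lem}\label{arc}
Let $G$ be square integrable and $w$ measurable, both $2\pi$-periodic, with $|w|\le1$. Then
$$\Bigl|\Bigl\langle\int_s^{s+w(s)}G(r)\,dr\Bigr\rangle\Bigr|\le\|G\|\,\|w\|,$$
where the mean is over $s$. With $|G|$ in place of $G$ and unoriented integrals, the bound holds with an extra factor $2$.
\end{lem}

\begin{proof}
Let $I_s$ be the arc between $s$ and $s+w(s)$. Let $M_\pm(r)$ be the measure of the set of $s$ with $\pm w(s)>0$ and $r\in I_s$. The two means in question are $\av{G(M_+-M_-)}$ and $\av{|G|(M_++M_-)}$.

If two arcs meet, then one contains the initial point of the other. Integrating over the $s$ and $s'$ at which $w$ is positive, we get
$$\int M_+^2=\iint|I_s\cap I_{s'}|\,ds'\,ds\le2\int\!\!\int_s^{s+w(s)}\bigl(s+w(s)-s'\bigr)\,ds'\,ds=\int w_+^2.$$
The same argument applies to $M_-$, so $\|M_+\|^2+\|M_-\|^2\le\|w\|^2$. Since $M_\pm\ge0$, both claims follow from the Cauchy--Schwarz inequality.
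\end{proof}

Let $f_0=o(1)$ be a trigonometric polynomial as above, and put $g=f-f_0$. Write the vectors $v_k$ belonging to $\nu^0(t)$ as $\rho_k^0e^{is_k}$, and define
$$G(t)=\sum_{k=1}^2\rho_k^0\,g(s_k).$$
Each map $t\mapsto s_k$ is a diffeomorphism of the circle with derivative $1+o(1)$.

\begin{lem}\label{pert}
The function $E=D_{h_0}+G-D_h$ is nonnegative, and
$$\av E\le\sum_nm_n|\hat g(n)|^2+o(1)\|g\|_*^2.$$
\end{lem}

\begin{proof}
Taking $\nu=\nu^0$ in \eqref{dual} shows that $E\ge0$. Now let $\nu^0+\tilde\nu$ be the minimizer for $h$, so that $\tilde\nu=o(1)$. Write its vectors as $\rho_ke^{i(s_k+w_k)}$. With $\tilde\mu$ associated to $\tilde\nu$ as before, we have
$$w_k=\tilde\nu_k+o(1)|\tilde\nu|,\qquad\rho_k-\rho_k^0=\tilde\mu_k+o(1)|\tilde\nu|.$$
The bound on the Hessian of $F_{h_0}$ gives $E\le-(\frac12-o(1))|\tilde\nu|^2-X$, where
$$X=\sum_k\rho_k^0\int_{s_k}^{s_k+w_k}g'+\sum_k(\rho_k-\rho_k^0)\,g(s_k+w_k).$$

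By the H\"older continuity of $g$, the second sum agrees, up to an error $o(1)|\tilde\nu|\,\|g\|_*$, with
$$\sum_k\tilde\mu_kg(t_k)=\sum_k\tilde\nu_k(L_kg-g')(t_k).$$
Up to an error of the same size, this equals $\sum_k\int_{s_k}^{s_k+w_k}(L_kg-g')$.

Change variables from $t$ to $s_k$ in the $k$th term, and apply Lemma \ref{arc}. The second part of that lemma controls the factors $\rho_k^0=1+o(1)$ and $dt/ds_k=1+o(1)$. We obtain
$$|\av X|\le\sum_k\|L_kg\|\,\|\tilde\nu_k\|+o(1)\|g\|_*\|\tilde\nu\|.$$
Maximizing over $\|\tilde\nu_1\|$ and $\|\tilde\nu_2\|$ gives $\av E\le\frac12\sum_k\|L_kg\|^2+o(1)\|g\|_*^2$, as claimed.
\end{proof}

Together with the formula for the area, Lemma \ref{pert} gives
\begin{equation}\label{main}
\begin{aligned}
\av{\eta_h}\ge{}&\av{\eta_{h_0}}+\tfrac23\av G+\sum_nq_n|\hat g(n)|^2\\
&+2\sum_n(n^2-1)\hat f_0(n)\hat g(-n)-o(1)\|g\|_*^2.
\end{aligned}
\end{equation}
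A change of variables also gives $\av G=\av{g\sigma}$, where $\sigma$ is the sum over $k$ of $\rho_k^0\,dt/ds_k$, regarded as a function of $s_k$. The function $\sigma$ depends analytically on $f_0$ and obeys the rule on frequencies stated above.

One direction requires a calculation to fourth order.

\begin{lem}\label{quart}
If $h_0=1+a\cos3t-a^2\cos6t$, then $\av{\eta_{h_0}}=\frac{45}2a^4+O(a^5)$.
\end{lem}

\begin{proof}
For $\zeta=1+\mu+i\nu$, the expansions of $|\zeta|e^{in\arg\zeta}$ begin
\begin{align*}
n=0:&\quad1+\mu+\tfrac12\nu^2-\tfrac12\mu\nu^2+\tfrac12\mu^2\nu^2-\tfrac18\nu^4,\\
n=3:&\quad1+\mu+3i\nu-4\nu^2+4\mu\nu^2-4i\nu^3,\\
n=6:&\quad1+\mu+6i\nu-\tfrac{35}2\nu^2.
\end{align*}
Write $c_n=\cos nt$ and $\mathsf s_n=\sin nt$, and count $\nu$ as being of order $a$. Up to terms of fifth order, $F_{h_0}=\frac12-2ac_3-2a^2c_6+F_2+F_3+F_4$, where
\begin{align*}
F_2&=\sum_k\bigl[\tfrac12\nu_k^2-ac_3\mu_k+3a\mathsf s_3\nu_k\bigr],\\
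F_3&=\sum_k\bigl[-\tfrac12\mu_k\nu_k^2+4ac_3\nu_k^2-a^2c_6\mu_k+6a^2\mathsf s_6\nu_k\bigr],\\
F_4&=\sum_k\bigl[(\tfrac12\mu_k^2\nu_k^2-\tfrac18\nu_k^4)-4a(c_3\mu_k\nu_k^2+\mathsf s_3\nu_k^3)+\tfrac{35}2a^2c_6\nu_k^2\bigr].
\end{align*}
The Hessian of $F_2$ is the identity, and its minimum is at
$$\nu_{1,2}=a(\pm\sqrt3c_3-3\mathsf s_3),\qquad\mu_{1,2}=a(3c_3\pm\sqrt3\,\mathsf s_3).$$
To fourth order, the minimum of $F_2+F_3+F_4$ is therefore the value of $F_2+F_3+F_4-\frac12|\nabla_\nu F_3|^2$ at this point. There we find
$$\av{F_2}=-6a^2,\qquad\av{F_3}=0,\qquad\av{F_4}=\bigl(\tfrac92+72-\tfrac{105}2\bigr)a^4=24a^4,$$
and
$$\partial F_3/\partial\nu_{1,2}=a^2\bigl(\pm\sqrt3(1+\tfrac32c_6)-\tfrac92\mathsf s_6\bigr),\qquad\tfrac12\av{|\nabla_\nu F_3|^2}=\tfrac{33}2a^4.$$
Hence $\av{D_{h_0}}=\frac12-6a^2+\frac{15}2a^4+O(a^5)$. The area is $\pi(1-4a^2-\frac{35}2a^4)$, and the claim follows.
\end{proof}

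\begin{proof}[Proof of Theorem \ref{loc}]
First let $f_0$ consist of the third and fifth harmonics of $f$, and put $\alpha=\|f_0\|$. By \eqref{qn}, and because no three of the numbers $\pm3,\pm5$ sum to zero, $\av{\eta_{h_0}}=O(\alpha^4)$. The terms of $\sigma$ of degrees $0$ and $1$ are orthogonal to $g$, so $\av G=O(\alpha^2\|g\|)$. Now \eqref{norm}, \eqref{qn}, and \eqref{main} give
\begin{equation}\label{first}
\Delta\ge\av{\eta_h}\ge c\|g\|_*^2-C\alpha^4.
\end{equation}
If $\Delta\ge\alpha^4$, then $\|f\|_*^4\le C(\alpha^4+\|g\|_*^2)\le C\Delta$, as required. We assume that $\Delta<\alpha^4$ and derive a contradiction. By \eqref{first}, this assumption gives $\alpha>0$ and $\|g\|_*=O(\alpha^2)$.

The function $\Delta-\eta_h$ is nonnegative, and by \eqref{first} its mean is $O(\alpha^4)$. So all Fourier coefficients $\hat\eta_h(n)$ with $n\ne0$ are $O(\alpha^4)$. On the other hand, $\av E=O(\alpha^4)$ by Lemma \ref{pert}. Since $s_k-t_k$ and $\rho_k^0-1$ are $O(\alpha)$, the function $G-g(t_1)-g(t_2)$ has $L^1$ norm $O(\alpha\|g\|_*)=O(\alpha^3)$. By \eqref{taylor}, the sixth and tenth Fourier coefficients of
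\begin{equation}\label{osc}
f(t)+f(t_1)+f(t_2)-\tfrac12\sum_k\bigl(L_kf_0(t_k)\bigr)^2
\end{equation}
are therefore $O(\alpha^3)$.

Rotate $K$ so that $f_0=a\cos3t+b\cos(5t+\gamma)$ with $a\ge0$, and let $f_6$ be the sixth harmonic of $f$. The tenth harmonic of \eqref{osc} is $-9b^2\cos(10t+2\gamma)$, and its sixth harmonic is $3f_6+3a^2\cos6t$. Thus $b^2=O(\alpha^3)$, so that $a^2=(2+o(1))\alpha^2$, and
$$b=O(a^{3/2}),\qquad f_6=-a^2\cos6t+O(a^3).$$

We now apply \eqref{main} again, this time with
$$f_0=a\cos3t+b\cos(5t+\gamma)-a^2\cos6t.$$
The new remainder satisfies $\|g\|_*=O(a^2)$ and $\hat g(\pm6)=O(a^3)$, and $\hat g(n)=0$ for $|n|\le3$ and $|n|=5$. Up to an error $O(a^{5/2})$, the function $\sigma$ has only the frequencies $0,\pm3,\pm5,\pm6$, and its sixth coefficient is $O(a^2)$. Hence $\av G=o(a^4)$. The last sum in \eqref{main} is $O(a^5)$, and the first sum is nonnegative.

The coefficient $b$ does not enter the quadratic or cubic terms of $\av{\eta_{h_0}}$, because $q_5=0$ and $5$ is not a sum of two of the numbers $\pm3,\pm5,\pm6$. It therefore changes $\av{\eta_{h_0}}$ by $o(a^4)$. Lemma \ref{quart} now gives
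$$\Delta\ge\bigl(\tfrac{45}2-o(1)\bigr)a^4=(90-o(1))\alpha^4,$$
which is the desired contradiction.

To see that the exponent is sharp, take the domain $K$ of Lemma \ref{quart}. Its third harmonic shows that $\eps(K)\ge ca$. Define $D_h(t,\ell)$ like $D_h(t)$, with chords of length $\ell$. Every p-hexagon in $K$ has area at most
$$\tfrac\ell2\bigl(D_h(t,\ell)+D_h(t+\pi,\ell)+h(t)+h(t+\pi)\bigr)$$
for some $t$ and $\ell$. This expression is even in $a$ and analytic near $(a,\ell)=(0,\sqrt3)$. For $a=0$ it has a unique, nondegenerate maximum at $\ell=\sqrt3$. Varying $\ell$ therefore gains only $O(a^4)$. By \eqref{taylor}, the quadratic term of $\eta_h(t)$ vanishes identically. Since $\eta_h$ is also even in $a$, we conclude that $\Delta=O(a^4)$.
\end{proof}

\begin{cor}
There is an $\eps_1>0$ with the following property. If $K$ contains a centrally symmetric domain and is contained in its concentric dilate by the factor $1+\eps_1$, then $\vartheta_{L^*}(K)\le2\pi/\sqrt{27}$, with equality only for ellipses.
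\end{cor}

\begin{proof}
By Sas's theorem \cite{Sas}, a domain other than an ellipse contains a hexagon of area greater than $\frac{\sqrt{27}}{2\pi}A(K)$. If the domain is centrally symmetric, a largest inscribed hexagon can be chosen centrally symmetric \cite{Dow}, and it is then a p-hexagon.

The ratio $\Phi/A$ is continuous on the space of affine classes of domains, which is compact \cite{Mac}. Consider the classes, other than the ellipse, for which $\Phi/A\le\sqrt{27}/2\pi$. By Theorem \ref{loc} they form a closed set. This set contains no centrally symmetric class, so it misses a neighborhood of those classes.
\end{proof}

\section{Discussion}

The disk is now known to be the worst shape in the following cases of Problems \ref{p1} and \ref{p2}:

\begin{itemize}
\item It is the hardest set to divide into three, four, or seven parts \cite{Gale,Lenz}, and into five parts (Section 2).
\item It maximizes $\vartheta$ and $\vartheta_{L^*}$ among centrally symmetric domains \cite{Sas,Dow}.
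\item It maximizes $\vartheta$ and $\vartheta_{L^*}$ among all domains in a neighborhood of the centrally symmetric ones (Section 3).
\end{itemize}

The two arguments have different reach because of their second-order multipliers. For the pentagon, the gain exceeds the loss at every relevant frequency, with enough room to absorb all nonlinear terms. For the hexagon, gain and loss cancel exactly at the frequencies $3$ and $5$. The sharpness of the exponent in Theorem \ref{loc} shows that the cancellation at frequency $3$ affects every approach through p-hexagons.

Three questions remain open:

\begin{itemize}
\item Does every domain contain a p-hexagon of area at least $\frac{\sqrt{27}}{2\pi}A(K)$? This would answer Problem \ref{p2}. Our constants $\eps_0$ and $\eps_1$ are not explicit, and we have not improved Ismailescu's bound for general domains.
\item Is $d_8=\sin(\pi/7)$? This is the lower bound given by the disk, and the upper bound in \cite{TPV} is $0.4456$. A proof along the lines of Section 2 would need a sharper form of Lemma \ref{out}, as well as control of a central part.
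\item What is $d_6$? The bounds in \cite{TPV} are $0.5051\le d_6\le0.5343$. Six sectors divide the disk into parts of diameter $1/2$, so here the worst shape is not round.
\end{itemize}

\end{document}
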